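\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}

\title{A short proof that a unital with many Baer secants\\ through a point is a Buekenhout--Metz unital}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rottey and Van de Voorde proved that a unital in $\PG(2,q^2)$ is an ovoidal Buekenhout--Metz unital if all but $\epsilon$ of the secants through one of its points meet it in Baer sublines, where $\epsilon$ can be about $2q$ for even $q$ and about $q^{3/2}/2$ for odd $q$. We give a short, self-contained counting proof. It uses no extension theorem for caps, treats all $q$ alike, and allows $\epsilon\le (q+1)(q-6)/2$.
\end{abstract}

\section{Introduction}

A \emph{unital} in $\PG(2,q^2)$ is a set $U$ of $q^3+1$ points that meets every line in $1$ point (a \emph{tangent}) or in $q+1$ points (a \emph{secant}). Counting the points of $U$ on the lines through a point shows that a point of $U$ is on one tangent and $q^2$ secants, and that any other point is on $q+1$ tangents. A \emph{Baer secant} is a line that meets $U$ in a Baer subline.

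We recall Buekenhout's construction \cite{Bu} for $q>2$. Choose a line $\ell_\infty$, and regard its complement $\F_{q^2}^2$ as the affine part of $\PG(4,q)$. A point $P\in\ell_\infty$ then corresponds to a line $T$ of the hyperplane at infinity $H_\infty$. Take a point $V\in T$ and, in a solid not through $V$, an \emph{ovoid} ($q^2+1$ points, no three collinear) that meets $H_\infty$ in a single point, lying on $T$. The affine points of the cone with vertex $V$ over this ovoid, together with $P$, form an \emph{ovoidal Buekenhout--Metz unital with special point $P$}.

\paragraph{Known results.}
Casse, O'Keefe and Penttila \cite{COP} (even $q>2$, and $q=3$) and Quinn and Casse \cite{QC} (odd $q>3$) proved that $U$ has this form if all secants through a point $P\in U$ are Baer secants. The Main Theorem of Rottey and Van de Voorde \cite{RV} says that $q^2-\epsilon$ Baer secants through $P$ suffice in the following cases:
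\begin{itemize}
\item $q\ge16$ is even and $\epsilon\le q-3$, or $q\ge128$ is even and $\epsilon\le 2q-7$;
\item $q\ge17$ is odd and $\epsilon$ satisfies one of four bounds, which depend on the form of $q$ and are all at most $q^{3/2}/2$ \cite[Table 1]{RV}.
\end{itemize}
We know of no later improvement or other proof.

\paragraph{What is new.}
We give a simpler proof, which also yields a stronger statement.

\begin{theorem}
Let $U$ be a unital in $\PG(2,q^2)$ and let $P\in U$. If more than $(q+1)(q+4)/2$ of the secants through $P$ are Baer secants, then $U$ is an ovoidal Buekenhout--Metz unital with special point $P$.
\end{theorem}

The hypothesis says that $\epsilon\le(q+1)(q-6)/2$, and it forces $q\ge7$. The Theorem contains the whole Main Theorem of \cite{RV}, because in every case above $q\ge 16$ and
\[
\epsilon\le q^{3/2}/2\le q^2/8\le (q+1)(q-6)/2 .
\]
For example, the permitted $\epsilon$ grows from $13$ to $85$ for $q=16$, and from $249$ to $7869$ for $q=128$.

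The proof in \cite{RV} sorts certain labelled point sets into three configurations and excludes two of them, one by an iterated selection of Baer conics and ruled cubic surfaces. It then completes a large cap to an ovoid using several extension theorems from the literature, and compares $U$ with the resulting unital. Our proof needs neither the classification, nor conics and cubics, nor any result on caps. In particular it avoids the bound of Cao and Ou \cite{CO}, on which the case $\epsilon\le2q-7$ was based and in whose proof Thas \cite{Th} reports an apparent gap.

There are two new ideas. First, we record each Baer secant as a point of $\PG(3,q)$, where counting pairs replaces the case analysis. Second, we prove directly that $U$ is invariant under a group of $q$ translations, so that no cap has to be completed.

Some ingredients are borrowed, and all of them are proved below. Lemma~\ref{extra} is the standard count for Baer subplanes; see \cite[Theorem 2.1]{COP}. Our directions are the labels of \cite{RV}. Step~3 is an observation from the proof of \cite[Lemma 3.3]{RV}, the triangular count in Step~4 is adapted from \cite[Lemma 3.7]{RV}, and Step~5 is the usual cone argument, as in \cite[Lemma 3.8]{RV}.

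\section{Three lemmas}

Put $F=\F_{q^2}$ and $K=\F_q$. The field $F$ is an affine plane of order $q$ whose lines are the sets $c+dK$ with $d\ne0$. We call such a set a \emph{$K$-line} with \emph{direction} $dK$.

Choose coordinates in $\PG(2,q^2)$ so that $P$ has the vector $e=(0,0,1)$ and the tangent at $P$ is the line $\ell_\infty\colon X_0=0$. The affine point $(x,y)$ has the vector $(1,x,y)$. The secants through $P$ are the vertical lines $X=x$, so each set
\[
U_x=\{y\in F:(x,y)\in U\}
\]
has $q$ elements. Call $x\in F$ \emph{good} if $X=x$ is a Baer secant, that is, if $U_x$ is a $K$-line. For good $x$ write
\[
U_x=c_x+d_xK,\qquad v_x=d_x^{-1}(1,x,c_x).
\]
The points of $\{x\}\times U_x$ then have the vectors $v_x+te$ with $t\in K$.

For distinct good $x,x'$, the vectors $v_x,v_{x'},e$ form a basis of $F^3$, so their $K$-span defines a Baer subplane $B(x,x')$. It contains the $2q+1$ points of $U$ on the lines $X=x$ and $X=x'$. Any further point of $U$ in $B(x,x')$ is called an \emph{extra point} of the pair $x,x'$.

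\begin{lemma}\label{extra}
A pair $x,x'$ has at most one extra point. It has none if $U_x$ and $U_{x'}$ are parallel.
\end{lemma}

\begin{proof}
Let $\tau$ of the $q^2+q+1$ lines of $B=B(x,x')$ be tangents of $U$. A point of $B$ is on $q+1$ lines of $B$, and any other point is on exactly one. Counting incidences between points of $U$ and lines of $B$ gives
\[
q^3+1+q\,|U\cap B|=(q^2+q+1)(q+1)-q\tau ,
\]
so $|U\cap B|=2q+2-\tau$. If $d_xK=d_{x'}K$, some nontrivial $K$-combination of $v_x$ and $v_{x'}$ has first coordinate $0$. Then $\ell_\infty$ contains a point of $B$ besides $P$, so it is a line of $B$ and $\tau\ge1$.
\end{proof}

For an affine point $R=(a,b)$ and a good $x\ne a$, the slopes of the lines joining $R$ to the points of $\{x\}\times U_x$ form the \emph{shadow}
\[
S_R(x)=\frac{U_x-b}{x-a}.
\]
This is a $K$-line with direction $\frac{d_x}{x-a}K$.

\begin{lemma}\label{shadow}
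If $R\in U$ and $S_R(x)=S_R(x')$ with $x\neq x'$, then $R$ is an extra point of $x,x'$.
\end{lemma}

\begin{proof}
The point $R$ is on $q$ lines that meet both $\{x\}\times U_x$ and $\{x'\}\times U_{x'}$. These are lines of $B(x,x')$, so their common point $R$ belongs to $B(x,x')$.
\end{proof}

Now consider an auxiliary space $\PG(3,q)$, whose points are the one-dimensional $K$-subspaces of $F^2$. It is partitioned by the $q^2+1$ \emph{spread lines}
\[
\sigma_x=F(1,x)\quad(x\in F),\qquad \sigma_\infty=F(0,1).
\]
A plane has $q^2+q+1$ points and meets every line. Hence it contains exactly one spread line and meets each of the others in one point.

For each good $x$, the first two coordinates of $v_x$ define a point $p_x=Kd_x^{-1}(1,x)$ of $\sigma_x$. Colour $p_x$ \emph{black} and the other points of $\sigma_x$ \emph{white}. Also colour all points of $\sigma_\infty$ white. The remaining spread lines stay uncoloured.

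\begin{lemma}\label{colour}
Let $L$ be the line joining two black points $p_x$ and $p_{x'}$.
\begin{enumerate}
\item[\rm(a)] If $L$ meets $\sigma_\infty$, then $U_x$ and $U_{x'}$ are parallel, so $x,x'$ has no extra point.
\item[\rm(b)] If $L$ has a white point on $\sigma_z$ with $z\in F$, then $x,x'$ has an extra point on $X=z$.
\item[\rm(c)] $L$ has at most one white point.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is not a spread line, it meets each spread line at most once.

(a) The first coordinates $d_x^{-1}$ and $d_{x'}^{-1}$ are dependent over $K$. Now use Lemma~\ref{extra}.

(b) Here $z$ is good, $z\ne x,x'$, and the white point is $Kd^{-1}(1,z)$ with $dK\ne d_zK$. So some $K$-combination of $v_x$ and $v_{x'}$ has the form $d^{-1}(1,z,c)$. Adding $K$-multiples of $e$ shows that $B(x,x')$ contains $\{z\}\times(c+dK)$. The $K$-lines $c+dK$ and $U_z$ are not parallel, so they meet.

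(c) This follows from (a), (b) and Lemma~\ref{extra}.
\end{proof}

\section{Proof of the Theorem}

Let $n>(q+1)(q+4)/2$ be the number of good elements, which is also the number of black points. We use the following form of the Cauchy--Schwarz inequality.
\begin{itemize}
\item[$(*)$] If $s$ objects are divided into at most $r$ classes, then at least $s(s/r-1)$ ordered pairs of distinct objects lie in a common class.
\end{itemize}

\paragraph{Step 1. Some plane contains at least $q+4$ black points.}
For each good $a$, the $q+1$ planes through $\sigma_a$ divide the $n-1$ black points other than $p_a$ into classes. Two points in one class span a line that meets $\sigma_a$. Apply $(*)$, sum over the $n$ values of $a$, and average over the $n(n-1)$ ordered pairs of black points. We find a line $p_xp_{x'}$ that meets $\sigma_a$ for at least $\frac{n-1}{q+1}-1$ good values $a\ne x,x'$. At most one of these intersection points is white. Including $p_x$ and $p_{x'}$, the number $k$ of black points on this line therefore satisfies
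\[
k\ge\frac{n-1}{q+1}\ge\frac{q+4}{2}.
\]
The numbers of black points in the $q+1$ planes through this line add up to
\[
n+qk>\frac{(2q+1)(q+4)}{2}\ge(q+1)(q+3),
\]
so one of these planes, say $\pi$, contains at least $q+4$ black points.

Let $\sigma_a$, with $a\in F\cup\{\infty\}$, be the spread line in $\pi$. Let $s$ and $w$ be the numbers of black and white points in $\pi\setminus\sigma_a$. There are $n+1$ coloured spread lines, so
\[
s\ge q+3,\qquad s+w\ge n .
\]

\paragraph{Step 2. The spread line in $\pi$ is $\sigma_\infty$.}
Suppose that $a\in F$. Then $w\ge1$, because $\pi$ meets $\sigma_\infty$. We count ordered pairs of the $s$ black points, identifying $p_x$ with $x$.

Each of the $w$ white points is on $q+1$ lines of $\pi$. By $(*)$, it is collinear with at least $s\bigl(\frac{s}{q+1}-1\bigr)$ pairs.

Next let $R$ be one of the $q$ affine points of $U$ on $X=a$. The map $(u_0,u_1)\mapsto u_1-au_0$ has kernel $\sigma_a$, so it sends $\pi$ onto a one-dimensional $K$-space $\theta K$. Thus $(x-a)/d_x\in\theta K$ for each of our $s$ points $p_x$, and their shadows $S_R(x)$ all have direction $\theta^{-1}K$. One of the $q$ $K$-lines with this direction contains the slope of the tangent at $R$, and so is not a shadow from $R$. Hence these $s$ shadows take at most $q-1$ values. By $(*)$ and Lemma~\ref{shadow}, $R$ is an extra point of at least $s\bigl(\frac{s}{q-1}-1\bigr)$ pairs.

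No pair has been counted twice. Indeed, a pair has at most one extra point, and its line has at most one white point. Moreover, if its line has a white point off $\sigma_a$, then by Lemma~\ref{colour} the pair either has no extra point or has its only extra point off $X=a$. Comparing with the total $s(s-1)$ and dividing by $s$, we get
\[
q\Bigl(\frac{s}{q-1}-1\Bigr)+w\Bigl(\frac{s}{q+1}-1\Bigr)\le s-1 .
\]
Subtracting $s-q+1$ from both sides gives $\bigl(\frac{s}{q-1}-1\bigr)+w\bigl(\frac{s}{q+1}-1\bigr)\le q-2$, and hence
\[
(w+1)(s-q-1)<(q-2)(q+1)<q^2 .
\]
But both factors on the left are at least $2$, and their sum is at least $n-q$. So their product is at least $2(n-q-2)>q^2+3q$, a contradiction.

\paragraph{Step 3. The $K$-lines $U_x$, for good $x$, are all parallel.}
Since $s>q+1$, a white point of $\pi\setminus\sigma_\infty$ would be on a line of $\pi$ with two black points. That line would meet $\sigma_\infty$ in a second white point, contrary to Lemma~\ref{colour}(c). So for every good $x$ the point $\pi\cap\sigma_x$ is black, that is, $p_x\in\pi$. Every line $p_xp_{x'}$ therefore meets $\sigma_\infty$, and Lemma~\ref{colour}(a) proves the claim.

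After rescaling the coordinate $y$, we may take $d_x=1$ for all good $x$.

\paragraph{Step 4. Every $U_x$, good or not, is a coset of $K$.}
Since $|U_x|=q$, it suffices to show that $U$ is invariant under the translations $(x,y)\mapsto(x,y+t)$ with $t\in K$. Suppose instead that $R=(x_0,y_0)\in U$ and $R'=(x_0,y_0+t)\notin U$. Then $x_0$ is not good. For every good $x$ we have $U_x-t=U_x$, so $S_{R'}(x)=S_R(x)$. By Lemmas~\ref{extra} and~\ref{shadow}, these $n$ shadows are distinct.

The $q+1$ tangents through $R'$ are not vertical; let their slopes be $m_0,\dots,m_q\in F$. A tangent contains only one point of $U$, so each $m_i$ lies on at most one of the shadows $S_{R'}(x)$. Thus at least $q$ of the $q+1$ $K$-lines through $m_i$ are not shadows, and at most $i$ of these contain one of $m_0,\dots,m_{i-1}$. So at least
\[
q+(q-1)+\dots+1=q(q+1)/2
\]
of the $q(q+1)$ $K$-lines are not shadows. This gives $n\le q(q+1)/2$, a contradiction.

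\paragraph{Step 5. $U$ is an ovoidal cone.}
Now every $x\in F$ is good, with $d_x=1$. Pass to $\PG(4,q)$ as in the introduction. The $q^2$ sets $\{x\}\times U_x$ are the affine parts of lines $g_x$ through a common point $V$ of $T$, namely the point at infinity of $\{0\}\times K$.

No three of the $q^2+1$ lines $T$ and $g_x$ $(x\in F)$ are coplanar. Indeed, the plane $\langle T,g_x\rangle$ has affine part $\{x\}\times F$, so it contains no other $g_{x'}$. The affine points of the plane $\langle g_x,g_{x'}\rangle$ have the vectors $(1-t)v_x+tv_{x'}+t'e$ with $t,t'\in K$, so they lie in $B(x,x')$. By Lemma~\ref{extra}, this plane contains no third line $g_z$.

A solid not through $V$ therefore meets these $q^2+1$ lines in an ovoid, whose only point in $H_\infty$ lies on $T$. The affine part of the cone over it with vertex $V$ is $U\setminus\{P\}$. Hence $U$ is an ovoidal Buekenhout--Metz unital with special point $P$. \qed

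\end{document}
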